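\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\Ga}{\Gamma}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\pb}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\X}{\mathbf{X}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[Complete monotonicity of the Kilbas-Saigo function]
{A short proof of the complete monotonicity criterion for the Kilbas-Saigo function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Abel integral equation; Complete monotonicity; Kilbas-Saigo function;
Stable subordinator}

\subjclass[2020]{26A48; 33E12; 60G52}

\begin{abstract}
Boudabsa and Simon found the parameters for which the Kilbas-Saigo function is
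completely monotone on the negative half-line, and gave its Bernstein representation.
We present a short real-variable proof of their theorem. It is based on one moment
recursion for the stable subordinator and on a sign argument in an Abel integral
equation. The same two identities yield a pair of hyperbolic bounds which these authors
had conjectured.
\end{abstract}

\maketitle

\section{Introduction}

For $\al,m>0$ and $l>-1/\al$, the Kilbas-Saigo function is the sum of the power series
$$E_{\al,m,l}(z)\;=\;\sum_{n\ge 0}c_n\,z^n,\qquad
c_n\;=\;\prod_{k=1}^n\frac{\Ga(1+\al((k-1)m+l))}{\Ga(1+\al((k-1)m+l+1))},$$
with $c_0=1$. It arose in the work of Kilbas and Saigo \cite{KS} on Abel-Volterra
equations, and for $m=1$ it is a multiple of the two-parameter Mittag-Leffler function.
Throughout, we will write
$$\rho\;=\;\al m,\qquad a\;=\;1+\al(l-m),\qquad
g(s)\;=\;\frac{\Ga(s)}{\Ga(s+\al)}\quad(s>0).$$
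The standing assumption $l>-1/\al$ then reads $a+\rho>0$, and
\begin{equation}
\label{Coef}
c_n\;=\;\prod_{k=1}^n g(a+k\rho).
\end{equation}
Since $g(s)\sim s^{-\al}$ as $s\to\infty$, the series converges on all of $\CC$.

In Section 2, we ask when $f(x)=E_{\al,m,l}(-x)$ is completely monotone (CM), that is,
when $(-1)^nf^{(n)}\ge 0$ on $(0,\infty)$ for all $n\ge 0$. For $\al\le 1$, this property
was obtained by Pollard \cite{P} when $(m,l)=(1,0)$, and by Boudabsa, Simon and Vallois
\cite{BSV} when $l=m-1$ or $l=m-1/\al$. The full answer is Theorem 2.3 of Boudabsa and
Simon \cite{BS}: the function $f$ is CM exactly when $\al\le 1$ and $l\ge m-1/\al$, and it
is then the Laplace transform of an explicit product of two independent random variables.
Their proof of sufficiency combines a Mellin transform computed in \cite{LS} with a lemma
describing which quotients of four double Gamma functions are Mellin transforms. Their
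proof of necessity needs the converse half of this lemma, the complex Stirling formula
for the double Gamma function, and Carlson's theorem.

We reprove the whole statement without these results. A moment recursion in the manner of
Kac \cite{K} produces the Bernstein measure for all admissible parameters from the stable
subordinator alone. In the other direction, the condition $l\ge m-1/\al$ is forced by the
mere inequality $f\ge 0$, once it is inserted in the integral equation solved by $f$. The
criterion is thus proved with no double Gamma function, no infinite divisibility and no
complex analysis. The product form follows by comparing integer moments. Remarks
\ref{RKac} and \ref{RCM} indicate which steps are borrowed from earlier work.

In Section 3, which is not needed for the main proof, we record two by-products. They
answer a question on monotonicity in $m$ and a conjecture on hyperbolic bounds, both
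stated in \cite{BS}.

Barnes' double Gamma function $G(z;\delta)$ enters this note only because one factor of
the product in \cite{BS} is defined through the symbol
$$[z;\delta]_s\;=\;\frac{G(z+s;\delta)}{G(z;\delta)}\cdot$$
The two formulas on $G$ that we use are stated in the Appendix, together with Bernstein's
theorem and the L\'evy-Khintchine formula.

\section{Complete monotonicity and the Bernstein representation}

For $\al\in(0,1]$, let $\{\sigma_t,\,t\ge 0\}$ be the $\al$-stable subordinator. This is
the non-decreasing L\'evy process with $\esp[e^{-\lambda\sigma_t}]=e^{-t\lambda^\al}$ for
$\lambda\ge 0$; for $\al=1$ it reduces to $\sigma_t=t$. We put
$$A_t\;=\;\int_0^t(1+\sigma_u)^{-\al-\rho}\,du,\qquad t\in[0,\infty].$$
All we need about this process is the following identity, where the value $\rho=0$ is
allowed in view of Section 3.

\begin{lem}
\label{Kac}
For all $\al\in(0,1]$, $\rho\ge 0$, $s>0$ and every integer $n\ge 0$, one has
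$$J_n(s)\;:=\;\int_0^\infty\esp\left[A_t^n\,(1+\sigma_t)^{-\al-s}\right]dt
\;=\;n!\,\prod_{k=0}^n g(s+k\rho).$$
\end{lem}

\begin{proof}
The integrands below are non-negative, so that integrals may be exchanged freely. For
$y>0$, the Gamma integral gives
\begin{equation}
\label{Pot}
\begin{split}
\int_0^\infty\esp\left[(y+\sigma_t)^{-\al-s}\right]dt
&\;=\;\frac{1}{\Ga(\al+s)}\int_0^\infty\lambda^{\al+s-1}e^{-\lambda y}
\int_0^\infty e^{-t\lambda^\al}\,dt\,d\lambda\\
&\;=\;g(s)\,y^{-s}.
\end{split}
\end{equation}
With $y=1$, this is the case $n=0$. For $n\ge 1$, the chain rule shows that
\begin{equation}
\label{Chain}
A_t^n\;=\;n\int_0^tA_u^{n-1}(1+\sigma_u)^{-\al-\rho}\,du,\qquad t\in[0,\infty],
\end{equation}
and therefore
$$J_n(s)\;=\;n\int_0^\infty\esp\left[A_u^{n-1}(1+\sigma_u)^{-\al-\rho}
\int_u^\infty(1+\sigma_t)^{-\al-s}\,dt\right]du.$$
The process $\{\sigma_{u+t}-\sigma_u,\,t\ge 0\}$ is a copy of $\sigma$ which is independent
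of the path up to time $u$. By \eqref{Pot} with $y=1+\sigma_u$, the conditional expectation
of the inner integral given this path is $g(s)(1+\sigma_u)^{-s}$. Hence
$J_n(s)=n\,g(s)\,J_{n-1}(s+\rho)$, and we conclude by induction.
\end{proof}

\begin{rem}
\label{RKac}
The above recursion is an instance of Kac's moment method \cite{K}. The same method shows
that the exponential functional of a possibly killed subordinator with Laplace exponent
$\Phi$ has moments $n!/(\Phi(1)\cdots\Phi(n))$; see Carmona, Petit and Yor \cite{CPY},
Bertoin and Yor \cite{BY}, and also Patie and Srapionyan \cite{PS} for the associated
series of Mittag-Leffler type. The ``if'' part of the next theorem could be deduced from
that formula, after checking that $\Phi(s)=1/g(a+\rho s)$ is such an exponent when
$\al\le 1$ and $a\ge 0$. Lemma \ref{Kac} spares this verification, and it also handles the
integral appearing in \eqref{BKS} below.
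\end{rem}

We now come to the theorem of Boudabsa and Simon.

\begin{theo}
\label{KSCM}
Let $\al,m>0$ and $l>-1/\al$. The function $f(x)=E_{\al,m,l}(-x)$ is {\em CM} on
$(0,\infty)$ if and only if $\al\le 1$ and $l\ge m-1/\al$. In that case, with
$\delta=1/(\al m)$, there is a random variable $\X_{\al,m,l}$ with values in $(0,1]$ such
that
\begin{equation}
\label{MellX}
\esp\left[\X_{\al,m,l}^s\right]\;=\;
\frac{[1+1/m;\delta]_s\,[(\al l+1)\delta;\delta]_s}
{[1;\delta]_s\,[1/m+(\al l+1)\delta;\delta]_s},\qquad s>0,
\end{equation}
and, if it is taken independent of $\sigma$, one has for all $x\ge 0$
\begin{equation}
\label{BKS}
E_{\al,m,l}(-x)\;=\;\esp\left[\exp\left(-x\,\X_{\al,m,l}
\int_0^\infty(1+\sigma_t)^{-\al(m+1)}\,dt\right)\right].
\end{equation}
\end{theo}

\begin{proof}
The condition $l\ge m-1/\al$ means $a\ge 0$. We first note that for a random variable
$Y\ge 0$,
\begin{equation}
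\label{Mom}
\esp[e^{-xY}]=f(x)\ \text{ for all }x\ge 0\quad\Longleftrightarrow\quad
\esp[Y^n]=n!\,c_n\ \text{ for all }n\ge 0.
\end{equation}
From left to right, differentiate $n$ times and let $x\downarrow 0$ by monotone convergence.
From right to left, expand the exponential; this is legitimate for every real $x$ because
$\sum c_n|x|^n<\infty$.

\medskip

\noindent
{\em Sufficiency.} Suppose $\al\le 1$ and $a\ge 0$, and let $(\Omega,\pb)$ be the probability
space carrying $\sigma$. If $a>0$, Lemma \ref{Kac} with $s=a$ says that
$$\QQ_a(d\omega,dt)\;=\;\frac{(1+\sigma_t(\omega))^{-\al-a}}{g(a)}\;\pb(d\omega)\,dt$$
is a probability measure on $\Omega\times(0,\infty)$, under which the variable
$(\omega,t)\mapsto A_t(\omega)$ has moments $n!\,c_n$. Moreover, \eqref{Chain} at $t=\infty$
and Lemma \ref{Kac} give
\begin{equation}
\label{Ainf}
\esp[A_\infty^n]\;=\;n\,J_{n-1}(\rho)\;=\;n!\,\prod_{k=1}^n g(k\rho),\qquad n\ge 1,
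\end{equation}
which equals $n!\,c_n$ if $a=0$. In both cases, \eqref{Mom} shows that $f$ is the Laplace
transform of a probability measure on $[0,\infty)$, so that it is CM.

\medskip

\noindent
{\em Necessity.} Suppose that $f$ is CM. By Bernstein's theorem and \eqref{Mom}, the numbers
$n!\,c_n$ are the moments of some $Y\ge 0$. The Cauchy-Schwarz inequality implies that the
positive sequence
$$\frac{\esp[Y^n]}{\esp[Y^{n-1}]}\;=\;n\,g(a+n\rho)\;\sim\;\rho^{-\al}\,n^{1-\al}$$
is non-decreasing, whence $\al\le 1$. Next, by \eqref{Coef} and the Beta integral,
$$c_{n+1}\;=\;\frac{c_n}{\Ga(\al)}\int_0^1u^{n\rho}\,u^{a+\rho-1}(1-u)^{\al-1}\,du.$$
We multiply by $x(-x)^n$ and sum over $n\ge 0$. The series $\sum c_n(-xu^\rho)^n$ converges
uniformly in $u\in[0,1]$ and $a+\rho>0$, so that
\begin{equation}
\label{Abel}
1-f(x)\;=\;\frac{x}{\Ga(\al)}\int_0^1f(xu^\rho)\,u^{a+\rho-1}(1-u)^{\al-1}\,du.
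\end{equation}
Take $x=y^\rho$ with $y\ge 1$, and substitute $v=yu$. Since $f\ge 0$ and
$(1-u)^{\al-1}\ge 1$, we obtain
$$\Ga(\al)\;\ge\;y^{-a}\int_0^yf(v^\rho)\,v^{a+\rho-1}\,dv
\;\ge\;y^{-a}\int_0^1f(v^\rho)\,v^{a+\rho-1}\,dv.$$
The last integral is positive, because $f$ is continuous with $f(0)=1$. Letting
$y\to\infty$ shows that $a\ge 0$.

\medskip

\noindent
{\em The product form.} Suppose again $\al\le 1$ and $a\ge 0$. Set $p=\al\delta=1/m$ and
$q=a\delta\ge 0$, so that $(\al l+1)\delta=1+q$ and the right-hand side of \eqref{MellX} is
$$M(s)\;=\;\frac{[1+p;\delta]_s\,[1+q;\delta]_s}{[1;\delta]_s\,[1+p+q;\delta]_s}\cdot$$
With the notation $\Delta_hF(z)=F(z+h)-F(z)$, the logarithm of $M(s)$ is the value of
$-\Delta_p\Delta_q\Delta_s\log G(z;\delta)$ at $z=1$. Each $\Delta_h$ multiplies $e^{-zx}$ by
$e^{-hx}-1$, and three of them annihilate the quadratic polynomial in \eqref{Malm}. Hence
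$$\log M(s)\;=\;-\int_0^\infty(1-e^{-sx})\,
\frac{(1-e^{-px})(1-e^{-qx})}{x\,(e^x-1)(1-e^{-\delta x})}\,dx.$$
The fraction is non-negative, is $O(1/x)$ at zero and decays exponentially at infinity. By
\eqref{LK}, there is a random variable $S$ in $[0,\infty)$ with $\esp[e^{-sS}]=M(s)$, and
$\X_{\al,m,l}=e^{-S}$ satisfies \eqref{MellX}. Finally, \eqref{Conca} and $\rho=1/\delta$ give
$[1+h;\delta]_n=\prod_{k=1}^n\Ga(h\rho+k\rho)$ for $h\ge 0$, so that
$$\esp\left[\X_{\al,m,l}^n\right]\;=\;\prod_{k=1}^n
\frac{\Ga(\al+k\rho)\,\Ga(a+k\rho)}{\Ga(k\rho)\,\Ga(\al+a+k\rho)}
\;=\;\prod_{k=1}^n\frac{g(a+k\rho)}{g(k\rho)}\cdot$$
By \eqref{Ainf}, the independent product $\X_{\al,m,l}\,A_\infty$ has moments $n!\,c_n$. Since
$\al+\rho=\al(m+1)$, formula \eqref{BKS} follows from \eqref{Mom}.
\end{proof}

\begin{rem}
\label{RCM}
(a) The proof of necessity gives more than was stated. Once $\al\le 1$ is known, only the
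sign of $f$ is used. For $\al\le 1$, the function $E_{\al,m,l}(-x)$ is therefore CM as soon
as it is non-negative on $(0,\infty)$, and it changes sign there whenever $l<m-1/\al$.

\medskip

(b) The variable $\X_{\al,m,l}$ is written $\mathbf{Z}[1+p,1+q;1,1+p+q;\delta]$ in \cite{BS}.
It equals $1$ if $q=0$, and otherwise its law is one of Ostrovsky's Barnes beta
distributions $\beta_{2,2}$. Its construction through the L\'evy-Khintchine formula is the
one found in \cite{O} and in the direct half of Lemma 2.1 in \cite{BS}. We have carried it
out in the only case required here, where the L\'evy density factorizes and its sign is
evident.
\end{rem}

\section{Monotonicity and hyperbolic bounds}

In this section $\al\in(0,1]$. The proof of sufficiency has shown that for every real $x$,
\begin{equation}
\label{Rep}
E_{\al,m,l}(x)\;=\;\int e^{xA_t}\,d\QQ_a\quad\text{if }a>0,\qquad
E_{\al,m,l}(x)\;=\;\esp\left[e^{xA_\infty}\right]\quad\text{if }a=0.
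\end{equation}
The second formula is due to \cite{BSV}. We have not met the first one elsewhere; its
advantage over \eqref{BKS} is that, for fixed $a$, the measure $\QQ_a$ does not involve $m$.
This settles the question raised in Remark 3.2 of \cite{BS}, where the cases $r=1$ and
$r=1/\al$ of the next statement were obtained.

\begin{prop}
\label{Mono}
For every $r\le 1/\al$, the map $m\mapsto E_{\al,m,m-r}(x)$ decreases on $(0,\infty)$ when
$x>0$, and increases on $(0,\infty)$ when $x<0$.
\end{prop}

\begin{proof}
Here $a=1-\al r\ge 0$ is independent of $m$. Almost surely $\sigma_u>0$ for all $u>0$, so that
for every $t\in(0,\infty]$ the variable $A_t$ decreases with $\rho=\al m$. It remains to apply
\eqref{Rep}.
\end{proof}

The following inequalities form Conjecture 4.5 in \cite{BS}. They were known for
$(m,l)=(1,0)$ by a result of Simon \cite{S}, and for $l=m-1$ or $m=1$ by \cite{BS}. For
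$l=m-1$, see also the maximum principle approach of Du, Toniazzi and Xu \cite{DTX}.

\begin{prop}
\label{Hyp}
For all $m>0$, $l>m-1/\al$ and $x\ge 0$, one has
$$\frac{1}{1+\frac{\Ga(1+\al(l-m))}{\Ga(1+\al(l-m+1))}\,x}\;\le\;E_{\al,m,l}(-x)\;\le\;
\frac{1}{1+\frac{\Ga(1+\al l)}{\Ga(1+\al(l+1))}\,x}\cdot$$
\end{prop}

\begin{proof}
We have $a>0$, and the two constants are $g(a)$ and $g(a+\rho)$. By Theorem \ref{KSCM}, the
function $f$ is non-increasing. Inserting $f(xu^\rho)\ge f(x)$ in \eqref{Abel} gives
$1-f(x)\ge x\,g(a+\rho)f(x)$, which is the upper bound.

For the lower bound, observe that $A_t\le A_t^0:=\int_0^t(1+\sigma_u)^{-\al}\,du$. By Lemma
\ref{Kac} with $\rho=0$, the moments of $A_t^0$ under $\QQ_a$ are $n!\,g(a)^n$, and these
moments characterize the exponential law with mean $g(a)$. By \eqref{Rep},
\[
f(x)\;\ge\;\int e^{-xA_t^0}\,d\QQ_a\;=\;\frac{1}{1+g(a)\,x}\cdot\qedhere
\]
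\end{proof}

\section*{Appendix}

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We list here the classical facts quoted in the proof of Theorem \ref{KSCM}.

Bernstein's theorem (Theorem 1.4 in \cite{SSV}) states that a function $f$ on $(0,\infty)$
with $f(0+)=1$ is CM if and only if $f(x)=\esp[e^{-xY}]$ for some random variable $Y$ with
values in $[0,\infty)$.

The remaining facts serve only for the product form. The L\'evy-Khintchine formula on the
half-line (Theorems 3.2 and 5.2 in \cite{SSV}) states that for every measure $\nu$ on
$(0,\infty)$ integrating $\min(1,x)$, there is a random variable $S$ with values in
$[0,\infty)$ such that
\begin{equation}
\label{LK}
\esp[e^{-sS}]\;=\;\exp\left(-\int_0^\infty(1-e^{-sx})\,\nu(dx)\right),\qquad s\ge 0.
\end{equation}
For $z,\delta>0$, the double Gamma function is given by the convergent integral
\begin{equation}
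\label{Malm}
\log G(z;\delta)\;=\;\int_0^\infty
\left(P_x(z)-\frac{e^{-zx}}{(1-e^{-x})(1-e^{-\delta x})}\right)\frac{dx}{x},
\end{equation}
see (5.1) in \cite{BK}, where $P_x$ is the following polynomial of degree two in $z$:
$$P_x(z)\;=\;\frac{1}{(1-e^{-x})(1-e^{-\delta x})}-\frac{z\,e^{-\delta x}}{1-e^{-\delta x}}
+(z-1)\left(\frac{z}{2\delta}-1\right)e^{-\delta x}-1.$$
It satisfies the functional equation
\begin{equation}
\label{Conca}
G(z+1;\delta)\;=\;\Ga(z/\delta)\,G(z;\delta).
\end{equation}

\end{document}
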